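\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\tB}{\tilde B}
\newcommand{\tl}{\tilde\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Global block-diagonalization and uniform simplification]{Global block-diagonalization and uniform simplification of ODEs in the semiclassical limit}
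\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the regions of the complex plane on which the two basic reductions of linear turning point theory can be carried out exactly, by one transformation with an asymptotic power series. We show that (i) spectrally separated blocks of a system $hW'=A(x,h)W$ can be uncoupled, and (ii) a system whose leading eigenvalues are generically distinct can be reduced to a model with finitely many parameters, on every region that is convex with respect to the anti-Stokes curves. The system may have any size, and the region may contain any number of turning points of any type. Under a nondegeneracy assumption on the boundary, convexity is also necessary. Result (i) settles Wasow's global uncoupling problem, for which Lafitte, Williams and Zumbrun gave a counterexample. Result (ii) extends Sibuya's uniform simplification theorem from second-order equations near one turning point to general systems on large regions.
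\end{abstract}

\maketitle

\section{Introduction}

High-frequency stability problems, such as those for detonation waves in \cite{Z,LWZ2}, lead to systems
\begin{equation}\label{sys}
hW'=A(x,h)W,\qquad W\in\C^N,\qquad A\sim A_0(x)+hA_1(x)+\cdots\quad(h\to0).
\end{equation}
We take the coefficients to be holomorphic in $x$ on a fixed neighborhood of a compact set $K$. Turning point theory treats \eqref{sys} in two steps. One first \emph{uncouples} groups of eigenvalues of $A_0$ that stay apart. One then \emph{simplifies} each remaining block to a model equation. Each step is a substitution $W=T(x,h)Z$. The main difficulty is to pass from a formal series for $T$ to an actual transformation, valid on all of $K$.

Wasow \cite[p.~89]{W} asked whether uncoupling, known to be possible near each point, can be achieved by a single transformation on large regions. Lafitte, Williams and Zumbrun \cite{LWZ} showed by a $2\times2$ example that it can fail. This leaves the question of when it holds.

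We answer that question for both steps. The answer is a convexity condition, which involves only the eigenvalues of $A_0$ near $\partial K$. In particular, no analysis of the turning points inside $K$, or of their Stokes curves, is needed.

\medskip
\emph{Notation.} We write $\sigma(M)$ for the spectrum of $M$, and $\lesssim$ for inequality up to a constant independent of $h$ and of the parameters. The space of bounded holomorphic functions on $U$ is $\cH(U)$, with supremum norm $\|\cdot\|_U$. Neighborhoods of $K$ are open, and small enough that the given data are bounded and holomorphic on them. We set $S_\eps=\{h:0<|h|<\eps,\ |\arg h|<\eps\}$. An invertible $T$ \emph{conjugates} $A$ to $\tilde A$ if $hT'=AT-T\tilde A$.

\subsection{Background/previous results}

\subsubsection{Block-diagonalization}
Local uncoupling is due to Sibuya \cite{S1}; see \cite{W}. In \cite{LWZ} it is extended to neighborhoods of infinity, and shown to fail for a $C^\infty$ coefficient. Global results are known under dichotomy or numerical range conditions on a real interval \cite{GH,Z}, and on complex domains covered by progressive contours \cite{F,O}. The Borel summability theorems of \cite{Nem,Ni} also use such contours, and hold away from turning points. These methods require either that each block be diagonalized, which turning points prevent, or that one contour be progressive for a whole group of eigenvalues. Example \ref{ex:cubic} admits neither.

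\subsubsection{Uniform simplification}
For $2\times2$ systems, exact reduction in a full neighborhood of a turning point was proved by Wasow \cite{W1} in the Airy case, by Lee \cite{Le} in the Weber case, and by Sibuya \cite{S2} for turning points of any order. Hulek \cite{Hu} extended Sibuya's theorem to the second-order formal reductions of Hanson and Russell. For larger systems there are formal reductions \cite{W}, and exact results for special equations \cite{KOK}. There are also microlocal normal forms for scalar operators, modulo $O(h^\infty)$ \cite{CdV}. To our knowledge, no exact theorem covers general turning points of $N\times N$ systems, even locally.

\subsection{Main results}

\subsubsection{Convex regions}
A \emph{region} is a compact, connected, locally connected set $K\subset\C$, not a point, with connected complement. Closed Jordan domains and arcs are regions.

Let $B_0,\tB_0$ be square matrices, possibly of different sizes, holomorphic near $K$. Set
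\[
\Sigma=\{(x,\lambda,\tl):\ \lambda\in\sigma(B_0(x)),\ \tl\in\sigma(\tB_0(x))\},\qquad \mu=\lambda-\tl .
\]
A point of $\Sigma$ is \emph{regular} if, near it, $\Sigma$ is the graph of one pair of holomorphic functions of $x$. Eigenvalues of constant multiplicity are thus allowed at regular points, with any Jordan structure. The other points of $\Sigma$ are isolated, and we call them \emph{turning points}. A \emph{neutral} (anti-Stokes) \emph{curve} is a curve of regular points along which $\mu\ne0$ and $\Re(\mu\,dx)=0$. We often identify it with its projection to the $x$-plane.

\begin{definition}\label{d:convex}
A region $K$ is \emph{convex for} $(B_0,\tB_0)$ if the following holds for all sufficiently small $\delta>0$. Whenever $0<\dist(w,K)<\delta$, each neutral curve through $w$, followed from $w$ in at least one of its two directions, reaches distance $\delta$ from $K$ without meeting $K$.
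\end{definition}

The condition is symmetric in $B_0,\tB_0$. We use two nondegeneracy assumptions, both on $\partial K$ only.

\begin{itemize}
\item[(H1)] If a turning point lies over $x_0\in\partial K$, then near $x_0$ the boundary is a $C^1$ curve passing through $x_0$, and its tangent $\tau$ satisfies $\Re(\mu\tau)\neq0$ at that turning point.
\item[(H2)] No neutral curve that is closed or of infinite length lies over $\partial K$.
\end{itemize}

Assumption (H2) is used only to prove necessity. Under (H1)--(H2), a domain with analytic boundary is convex exactly when no neutral curve touches $\partial K$ from the inside; see Lemma \ref{l:criteria}.

\subsubsection{Global block-diagonalization}
If the eigenvalues of $A_0$ split into two groups that are disjoint on $K$, a holomorphic change of basis makes $A_0$ block-diagonal \cite{Ka}. Any block-diagonalizing transformation close to the identity can then be normalized, by a block-diagonal right factor, to
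\begin{equation}\label{Tform}
T=\begin{pmatrix}I&\alpha\\ \beta&I\end{pmatrix}.
\end{equation}

\begin{theorem}[Exact global block-diagonalization]\label{t:block}
Let $A_0=\diag(B_0,\tB_0)$ be holomorphic near a region $K$, with $\sigma(B_0(x))\cap\sigma(\tB_0(x))=\emptyset$ for $x\in K$. Under \textup{(H1)--(H2)}, the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ is convex for $(B_0,\tB_0)$.
\item[(ii)] For each neighborhood $U$ of $K$ there are $\eps>0$ and a neighborhood $U'$ of $K$ with the following property. If $\|A-A_0\|_U<\eps$ and $h\in S_\eps$, then $hW'=AW$ is block-diagonalized on $U'$ by a matrix \eqref{Tform} with $\|T-I\|_{U'}\lesssim\|A-A_0\|_U$. This $T$ is holomorphic in $(x,A,h)$ and has an asymptotic power series in $h$, uniformly in $(x,A)$.
\item[(iii)] For every rational matrix $R$ without poles on $K$ and every $c>0$, there are arbitrarily small $h>0$ for which $hW'=(A_0+hR)W$ is block-diagonalized near $K$ by a matrix \eqref{Tform} with $\sup_K|T|\le e^{c/h}$.
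\end{enumerate}
\end{theorem}

\begin{proof} See Sections \ref{s:block} and \ref{s:necessity}. \end{proof}

Substituting $A=A(\cdot,h)$ in (ii) gives the global uncoupling of \eqref{sys} that Wasow asked for. It also gives uniformity in any further parameters that keep $A$ close to $A_0$. Thus there is a dichotomy: either every system with leading term $A_0$ can be uncoupled with a full asymptotic series, or some such system needs exponentially large conjugators.

\subsubsection{Global uniform simplification}
We now drop all separation assumptions inside $K$.

\begin{theorem}[Exact global simplification]\label{t:simp}
Let $A_0,A_1$ be $N\times N$ matrices holomorphic near a region $K$. Suppose that $A_0$ has distinct eigenvalues on $\partial K$, and that $K$ is convex for $(A_0,A_0)$. Then there is a finite-dimensional space $\cQ$ of polynomial matrices with the following property.
\begin{itemize}
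\item[($*$)] For each neighborhood $U$ of $K$ there are $\eps>0$ and a neighborhood $U'$ of $K$ such that, for $\|b\|_U<\eps$ and $h\in S_\eps$, some $T\in\cH(U')$ conjugates
\[
A_0+h(A_1+b)\quad\text{to}\quad A_0+h(A_1+q),\qquad q\in\cQ .
\]
Here $T,q$ are holomorphic in $(b,h)$, and $\|T-I\|_{U'}+|q|\lesssim\|b\|_U$.
\end{itemize}
Moreover, $T,q$ have asymptotic power series in $h$, uniformly in $b$. The same $\cQ,\eps,U'$ serve for all pairs sufficiently close to $(A_0,A_1)$ in $\cH(U)$.

If $A_0(x)$ has a cyclic vector for every $x\in K$, as companion matrices do, one can take
\begin{equation}\label{dim}
\dim\cQ=d-N+k .
\end{equation}
Here $d$ is the number of zeros in $K$ of the discriminant of $A_0$, with multiplicity, and $k$ is the number of connected components of $\{(x,\lambda):x\in K,\ \lambda\in\sigma(A_0(x))\}$.

Conversely, suppose that $A_0$ has distinct eigenvalues on $\partial K$, that \textup{(H2)} holds, and that \textup{($*$)} holds for some $\cQ$. Then $K$ is convex.
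\end{theorem}

\begin{proof} See Sections \ref{s:simp} and \ref{s:necessity}. \end{proof}

For \eqref{sys} we take $b=h^{-1}(A-A_0)-A_1=O(h)$. All higher-order terms are then replaced, exactly, by finitely many functions of $h$. Uniformity in $A_0$ covers coalescing turning points.

\subsubsection{Discs, intervals and counterexamples}

\begin{corollary}[Full neighborhood of any turning point]\label{c:small}
Suppose that the discriminant of $A_0$ does not vanish identically near $x_0$. There is $\rho_0>0$, depending only on $A_0$, with the following property. For $\rho<\rho_0$, every system \eqref{sys} given near the disc $|x-x_0|\le\rho$ is conjugate on that disc to
\[
hZ'=(A_0(x)+hP(x,h))Z,
\]
where $P$ is a polynomial in $x$ of degree bounded independently of $h$. The matrices $P,T,T^{-1}$ have asymptotic power series.
\end{corollary}

For $A_0=\left(\begin{smallmatrix}0&1\\x^m&0\end{smallmatrix}\right)$, formula \eqref{dim} gives $m-1$, the number of parameters in Sibuya's theorem.

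\begin{corollary}[Arbitrarily large discs]\label{c:large}
Let $B_0,\tB_0$ be polynomial. Suppose that $|x\mu(x)|\to\infty$ as $x\to\infty$ on each branch of $\mu$ that is not identically zero. Then every sufficiently large disc $|x|\le\rho$ is convex, and has no turning points over its boundary.
\end{corollary}

\begin{corollary}[Real intervals]\label{c:real}
In Theorem \ref{t:block}, let $K$ be a real interval. Then \textup{(i)--(iii)} hold if and only if no branch of $\Re\mu$ changes sign on $K$.

Suppose that a branch changes sign at $x_0$, and let $(m_j/j!)^{1/j}\to\infty$. Then there is a smooth $R$, with $\sup_K|R^{(j)}|\lesssim m_j$ for all $j$, such that $A_0+hR$ has no conjugator \eqref{Tform} bounded as $h\to0^+$ on any neighborhood of $x_0$.
\end{corollary}

These corollaries are proved in Section \ref{s:geom}. The last one shows that the local failure in \cite[Corollary 1.9]{LWZ} occurs at every sign change, and even in quasi-analytic classes.

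\begin{example}\label{ex:cubic}
Let $B_0$ be the companion matrix of $\mu^3-x\mu^2+1$, and let $\tB_0=0$ be scalar. The three roots never vanish, and they are permuted transitively around three turning points. Their reciprocals sum to zero, so at no point do they lie in an open half-plane bounded by a line through $0$. Hence no contour is strictly progressive for the block. At infinity, however, the roots behave like $x$ and $\pm x^{-1/2}$. So every system with this leading term and entire coefficients can be uncoupled on every disc.
\end{example}

\begin{example}\label{ex:rigid}
Let $A_0$ be the companion matrix of $p(\lambda)-x$, where $p$ is monic of degree $N\ge2$. Large discs are convex, with $d=N-1$ and $k=1$. Thus $\cQ=0$ for every $A_1$. Applying Theorem \ref{t:simp} at the pairs $(A_0,tA_1)$, $0\le t\le1$, and composing finitely many conjugators, we find that every system \eqref{sys} given near such a disc is conjugate there to $hZ'=A_0Z$. The case $N=2$ gives Airy's equation. The case $N=3$ gives the Berk--Nevins--Roberts equation \cite{BNR}, on a disc containing both turning points and the crossings of their Stokes curves.
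\end{example}

\begin{example}
In the counterexample of \cite[Corollary 1.8]{LWZ}, $\mu=2(x+i)$, and $[-L,L]$ is not convex. For $L<1$, let $K$ be bounded by this interval and the neutral curve joining its ends. The map $(x+i)^2$ takes $K$ onto a convex parabolic segment, and neutral curves to vertical lines. So $K$ is convex. The uncoupling found in \cite{LWZ} for $L<1$ and triangular perturbations therefore holds for all perturbations holomorphic near $K$.
\end{example}

\subsection{Discussion and conclusions}
The classical method integrates along contours inside $K$. We work outside $K$ instead. The exponentially small error left by a formal solution is a superposition of poles around $K$. Modulo the range of the differential operator, a pole can be moved along a path, with its residue evolving by the differential equation. Along a neutral curve this costs no exponential factor. Convexity lets us move all poles away from $K$, which restores the domain lost in the formal step and makes the iteration converge.

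Moving poles is Runge's device in approximation theory. We also use Nenciu's almost invariant projectors \cite{Nen}, and Gevrey quasi-solutions with finitely many adjustable parameters, as in Canalis-Durand, Ramis, Sch\"afke and Sibuya \cite{CRSS}. The proof of necessity develops the oscillatory integral obstruction of \cite{LWZ}. Definition \ref{d:convex} is analogous to convexity with respect to bicharacteristics in the solvability theory of PDE \cite{DH}.

Our criterion concerns all perturbations holomorphic near $K$. An individual system may still be reducible on a nonconvex region, for instance if it extends to a larger convex one. We do not treat boundary turning points that violate (H1), or simplification when the discriminant vanishes identically.

\section{Approximate solutions}\label{s:approx}

\subsection{The linear problem}
Both reductions lead to the operator
\[
\cL Y=hY'-\cM(x)Y,\qquad \cM(x)Y=B(x)Y-Y\tB(x),
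\]
acting on matrices. The coefficients $B,\tB\in\cH(U)$ depend holomorphically on $h\in S_\eps$ and on a parameter in a ball of radius $\eps$ in a Banach space. They satisfy $\|B-B_0\|_U+\|\tB-\tB_0\|_U\lesssim\eps$. The number $\eps$ is always chosen last, and constants are uniform as it decreases. We assume (H1) and
\begin{equation}\label{nonvan}
\text{every zero of $\mu$ over $\partial K$ is a regular point near which $\mu\equiv0$.}
\end{equation}
Both conditions hold in the settings of Theorems \ref{t:block} and \ref{t:simp}.

By Carath\'eodory's theorem \cite[Theorem 2.1]{Po}, a conformal map $\varphi:\{|\zeta|>1\}\to\C\setminus K$ fixing $\infty$ extends continuously to $|\zeta|=1$. For $r>1$, let $K_r$ be the closed Jordan domain bounded by $\varphi(\{|\zeta|=r\})$. Images of rays under $\varphi$ are called \emph{radial arcs}. The largest diameter $\omega(r)$ of a radial arc from $K$ to $\partial K_r$ tends to $0$ as $r\to1$.

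Let $\cH_r$ be the space of functions continuous on $K_r$ and holomorphic inside, with supremum norm $\|\cdot\|_r$. Polynomials are dense in it. Fix $r_0$ so close to $1$ that $3\omega(r_0)<\dist(K,\partial U)$.

Fix $\Lambda>\|B_0\|_U+\|\tB_0\|_U$. Between points $x,x'$ of a disc in $U$, solutions of $\cL Y=0$ grow by at most $e^{\Lambda|x-x'|/|h|}$. Hence, for $r\le r_0$ and $\theta\in\cH_r$, a solution of $\cL Y=\theta$ near $K$ extends to $K_r$, and
\begin{equation}\label{crude}
\|Y\|_r\lesssim|h|^{-1}e^{\Lambda\omega(r)/|h|}\big(\sup\nolimits_K|Y|+\|\theta\|_r\big).
\end{equation}
This is Duhamel's formula along radial arcs. To make their lengths bounded, replace a short initial piece of each by a segment.

\subsection{Gevrey series}
Given a series $\hat f=\sum h^nf_n$ with $|f_n|\le C^{n+1}n!$, fix $s_0<1/C$ and set
\begin{equation}\label{sharp}
f^\#=\frac1h\int_0^{s_0}e^{-s/h}\sum_n f_n\frac{s^n}{n!}\,ds .
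\end{equation}
This function is holomorphic in $h$. For $|\arg h|\le\pi/3$ it satisfies
\[
\Big|f^\#-\sum_{n<m}h^nf_n\Big|\le C_1^{m+1}m!\,|h|^m\qquad\text{for all }m .
\]
Such Gevrey expansions are preserved by products, by composition with analytic functions and, on smaller sets, by $\partial_x$. A function whose Gevrey expansion vanishes is $O(e^{-c/|h|})$; see \cite[Chapter 4]{Ba}. Thus $f^\#$ satisfies, up to $O(e^{-c/|h|})$, the analytic differential equations satisfied by $\hat f$.

\begin{lemma}\label{l:gevrey}
Let $y_0\in\cH(\Omega)$, and let $F(x,y)$ be bounded and holomorphic on a uniform neighborhood of its graph. Suppose that $F(x,y_0)=0$ and that $\partial_yF(x,y_0)$ has a bounded inverse. Then $hy'=F(x,y)$ has a unique formal solution $\hat y=\sum h^ny_n$ starting with $y_0$. On $\Omega'\Subset\Omega$ it satisfies $|y_n|\le C^{n+1}n!$, where $C$ depends only on the stated bounds and on $d_0=\dist(\Omega',\partial\Omega)$.
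\end{lemma}

\begin{proof}
Let $G(x,\cdot)$ be the local inverse of $F(x,\cdot)$, with $|G(x,w)|\le M$ for $|w|\le\rho$. The equation reads $y=G(x,hy')$, which determines $\hat y$. Put $y^{[0]}=y_0$ and $y^{[j+1]}=G(x,h\partial_xy^{[j]})$, so that $y^{[n]}=\hat y+O(h^{n+1})$. Let $h$ be complex with $|h|\le\rho d_0/(2Mn)$. By Cauchy's estimate and induction on $j\le n$, the function $y^{[j]}$ is holomorphic and bounded by $M$ where $\dist(x,\partial\Omega)>jd_0/(2n)$. Cauchy's estimate in $h$ now gives $|y_n|\le M(2Mn/\rho d_0)^n$.
\end{proof}

\subsection{Almost invariant projectors}

\begin{lemma}[cf.\ \cite{Nen}]\label{l:proj}
Let $\Sigma'$ be a compact set of regular points over $U$. There is $c_1>0$ such that, for small $\eps$, there are projectors $\Pi,\tilde\Pi$ and matrices $E,\tilde E$ with
\begin{equation}\label{proj}
h\Pi'=[B+E,\Pi],\qquad h\tilde\Pi'=[\tB+\tilde E,\tilde\Pi],\qquad |E|+|\tilde E|\lesssim e^{-c_1/|h|}.
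\end{equation}
They are holomorphic on a fixed neighborhood of $\Sigma'$ in $\Sigma$, and in the parameters. As $\eps\to0$, the projectors converge uniformly to the spectral projectors of $B_0,\tB_0$ for $\lambda,\tl$.

If $(x_0,\lambda,\tl)$ is a turning point, the same holds on a small disc about $x_0$ for the total projectors of the groups of eigenvalues issuing from $\lambda$ and from $\tl$.
\end{lemma}

\begin{proof}
Regard $B$ as a parameter independent of $h$, and let $\Pi_0$ be its Riesz projector for the group in question. Fix $\kappa>2\Lambda$ and consider
\[
h\Pi'=[B,\Pi]+\kappa(\Pi^2-\Pi).
\]
The linearization of the right side at $\Pi_0$ is $[B,\cdot]$ on the off-diagonal blocks and $[B,\cdot]\pm\kappa$ on the diagonal blocks. It is therefore invertible, and Lemma \ref{l:gevrey} gives a Gevrey formal solution $\hat\Pi$ on small discs.

The series $Q=\hat\Pi^2-\hat\Pi$ satisfies $hQ'=[B,Q]+\kappa Q(2\hat\Pi-I)$. The operator on the right is invertible at order $h^0$, so $Q=0$. Hence $\hat\Pi^2=\hat\Pi$ and $h\hat\Pi'=[B,\hat\Pi]$.

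By uniqueness, the local series agree on overlaps in $\Sigma$. By compactness, one $s_0$ serves in \eqref{sharp} near all of $\Sigma'$. Let $\Pi$ be the Riesz projector of $\Pi^\#$ for its eigenvalues near $1$. Then $\Pi-\Pi^\#$ and $D=h\Pi'-[B,\Pi]$ are exponentially small. Since $\Pi^2=\Pi$, the matrix $D$ is off-diagonal with respect to $\Pi$. So $E=[D,\Pi]$ satisfies $[E,\Pi]=D$, which gives \eqref{proj}. The argument for $\tB$ is the same.
\end{proof}

Let $\gamma$ be a fixed piecewise $C^1$ path, starting at $w$, in the domain of these projectors. Suppose that $\Re(\mu\,dx)\le0$ along $\gamma$ for all the pairs of eigenvalues concerned. Solve
\[
hV'=(B+E)V-V(\tB+\tilde E)
\]
along $\gamma$, with $V=\Pi V\tilde\Pi$ at $w$. By \eqref{proj}, this relation persists. We may therefore compose the coefficient operator with $V\mapsto\Pi V\tilde\Pi$. As $\eps\to0$, the result tends to an operator whose eigenvalues are the given $\mu$ and possibly $0$. By Lemma \ref{l:frozen} of the Appendix, for any $\kappa>0$ and small enough $\eps$,
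\begin{equation}\label{transport}
|V|\lesssim e^{\kappa/|h|}|V(w)|,\qquad |\cL V|\lesssim e^{-c_1/|h|}|V|\qquad\text{on }\gamma .
\end{equation}
It is essential that $c_1$ does not depend on $\gamma$.

\subsection{Solving with a loss of domain}
Let $\cQ$ be a finite-dimensional space of polynomial matrices, and write $\hat\cL(Y,q)=\cL Y+q$ for $q\in\cQ$. The interior of $K$ enters only through the following condition of formal solvability.

\begin{itemize}
\item[(F)] For each $r_*\in(1,r_0)$ and small $\eps$ there are linear maps $J:\cH_r\to\cH_r\times\cQ$, for $r_*\le r\le r_0$. They commute with restriction, are holomorphic in the parameters, and satisfy
\[
\|J\|\lesssim|h|^{-1},\qquad \hat\cL J=I-hP,\qquad \|P\theta\|_{r'}\lesssim\frac{\|\theta\|_r}{r-r'}\quad(r_*\le r'<r\le r_0).
\]
\end{itemize}

\begin{lemma}\label{l:gain}
Assume \textup{(F)}, and let $1<r'<r\le r_0$. There is $c>0$ such that, for small $\eps$, there is a linear map $\theta\mapsto\theta^\#$, holomorphic in the parameters, with
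\[
\|\theta^\#\|_{r'}\lesssim\|\theta\|_r,\qquad \|\hat\cL J\theta^\#-\theta\|_{r'}\lesssim e^{-c/|h|}\|\theta\|_r,\qquad \theta^\#\sim\sum h^nP^n\theta .
\]
\end{lemma}

\begin{proof}
Fix $r''\in(r',r)$. Dividing $[r'',r]$ into $n$ equal parts gives $\|P^n\theta\|_{r''}\le(Cn)^n\|\theta\|_r$. So the series $e^{sP}\theta$ converges in $\cH_{r''}$ for $|s|\le s_0$, with $s_0>0$ fixed. Put $\theta^\#=h^{-1}\int_0^{s_0}e^{-s/h}e^{sP}\theta\,ds$. Then $(I-hP)\theta^\#=\theta-e^{-s_0/h}e^{s_0P}\theta$.
\end{proof}

\section{Exact solvability on convex regions}\label{s:exact}

\subsection{Escape paths}\label{s:paths}
We first deal with the finitely many turning points over $\partial K$. Let one lie over $x_0$, and call the pairs $(\lambda,\tl)$ issuing from it its \emph{group}. By (H1), there is $\rho>0$ such that, on $|x-x_0|<2\rho$, the neutral curves of the group are nearly parallel and uniformly transversal to $\partial K$. We take $\rho$ small enough for Lemma \ref{l:proj} to apply on this disc.

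Choose $r_1\in(1,r_0)$ with $\omega(r_1)\ll\rho$. We may assume that there are no turning points or isolated zeros of $\mu$ over $K_{r_1}\setminus K$. Then the following hold.

\begin{enumerate}
\item[(a)] Let $w\in K_{r_1}\setminus K$ with $|w-x_0|<\rho$. Each neutral curve of the group through $w$ reaches $\partial K_{r_1}$ in one direction without meeting $K$. Tilting this direction slightly gives a segment from $w$ to $\partial K_{r_1}$, contained in $\{|x-x_0|<2\rho\}\setminus K$, on which $\Re(\mu\,dx)<0$ for the whole group.
\item[(b)] A neutral curve starting at any other point of $\Sigma$ over $K_{r_1}\setminus K$ stays in a fixed compact set $\Sigma'$ of regular points, for as long as it stays over $K_{r_1}\setminus K$.
\end{enumerate}

To see (b), note that by transversality a neutral arc of the group over $K_{r_1}\setminus K$ has length $O(\omega(r_1))$. So the curve cannot enter the group over $|x-x_0|<\rho/2$. We take for $\Sigma'$ the part of $\Sigma$ over the closure of $K_{r_1}\setminus K$, with these neighborhoods removed.

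Now suppose that $K$ is convex, and take $\omega(r_1)<\delta$. For every $w\in K_{r_1}\setminus K$, the pairs over $w$ fall into groups as in (a) and single pairs. Each has an \emph{escape path} from $w$ to $\partial K_{r_1}$, avoiding $K$, on which $\Re(\mu\,dx)\le0$. For a group we use the segment in (a). For a single pair we use a neutral curve, or a radial arc if $\mu\equiv0$. Estimate \eqref{transport} holds on each of these paths, with one constant $c_1$.

\subsection{Moving a pole}

\begin{lemma}\label{l:pole}
Let $\gamma$ be a piecewise $C^1$ path from $w_0$ to $w_1$ in $K_{r_0}\setminus K$, and let $V$ be continuous and piecewise $C^1$ along $\gamma$. Then $Y(x)=h^{-1}\int_\gamma(x-w)^{-1}V(w)\,dw$ satisfies, off $\gamma$,
\begin{equation}\label{pole}
\cL Y=\frac{V(w_0)}{x-w_0}-\frac{V(w_1)}{x-w_1}
+\frac1h\int_\gamma\frac{(\cL V)(w)}{x-w}\,dw
+\frac1h\int_\gamma\frac{\cM(w)-\cM(x)}{x-w}V(w)\,dw .
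\end{equation}
The last term is holomorphic on all of $U$, with norm $\lesssim|h|^{-1}\int_\gamma|V|\,|dw|$.
\end{lemma}

\begin{proof}
Use $\partial_x(x-w)^{-1}=-\partial_w(x-w)^{-1}$ and integrate by parts.
\end{proof}

We call the last term of \eqref{pole} the \emph{regular term}.

\subsection{The right inverse}

\begin{proposition}\label{p:inverse}
Assume \textup{(F)}, and let $K$ be convex. For every $\eta>0$ there are $r>1$, arbitrarily close to $1$, and $\eps>0$ such that $\hat\cL$ has a right inverse
\[
G:\cH_r\to\cH_r\times\cQ,\qquad\|G\|\le e^{\eta/|h|},
\]
depending holomorphically on the parameters.
\end{proposition}

\begin{proof}
With $r_1,c_1$ as in Section \ref{s:paths}, choose
\[
1<r'<r<r_2<r_1,\qquad \Lambda\omega(r_2)<\tfrac12\min(\eta,c_1).
\]
Let $\|\theta\|_r=1$. We construct an approximate solution, linear in $\theta$, in four steps.

\emph{Step 1.} By Lemma \ref{l:gain}, $J\theta^\#$ leaves an error $\theta_1$ with $\|\theta_1\|_{r'}\lesssim e^{-3c/|h|}$, for some $c>0$. Near $K$, Cauchy's formula writes $\theta_1$ as a superposition of simple poles:
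\[
\theta_1(x)=-\frac1{2\pi i}\int_{\partial K_{r'}}\frac{\theta_1(w)}{x-w}\,dw .
\]

\emph{Step 2.} Divide $\partial K_{r'}$ into finitely many arcs of length at most $c/\Lambda$, with endpoints $w_j$. By Lemma \ref{l:pole}, with $\cL V=0$, move each pole to an endpoint of its arc. Up to regular terms, the error becomes $\sum_jv_j/(x-w_j)$, where $|v_j|\lesssim e^{-2c/|h|}$.

\emph{Step 3.} At $w_j$, the projectors $V\mapsto\Pi V\tilde\Pi$ of the groups and single pairs sum to an operator close to the identity. So $v_j$ splits, boundedly and holomorphically, into components in their ranges. Move each component along its escape path, using the function $V$ of \eqref{transport} with $\kappa=c$. There are finitely many paths, so one $\eps$ serves for all of them. This leaves regular terms, poles on $\partial K_{r_1}$ with residues $O(e^{-c/|h|})$, and poles spread along the escape paths with density $O(|h|^{-1}e^{-(c+c_1)/|h|})$.

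\emph{Step 4.} Move those of the last poles that lie in $K_{r_2}$ along radial arcs to $\partial K_{r_2}$, again with $\cL V=0$. Their residues grow by at most $e^{\Lambda\omega(r_2)/|h|}\le e^{c_1/|h|}$.

All paths used have bounded length and stay at a fixed positive distance from $K$. All remaining poles lie on or outside $\partial K_{r_2}$. Their total mass, and all the regular terms, are $O(|h|^{-2}e^{-c/|h|})$. Adding the corrections to $J\theta^\#$, we obtain $G_0\theta=(Y,q)$, with $Y$ holomorphic near $K$ and
\[
\hat\cL G_0\theta=\theta-\cR\theta,\qquad
\sup\nolimits_K|Y|+|q|\lesssim|h|^{-1},\qquad
\|\cR\theta\|_r\lesssim|h|^{-2}e^{-c/|h|}.
\]
The new error $\cR\theta$ lies in the original space $\cH_r$. For small $\eps$ we may therefore put $G=G_0(I-\cR)^{-1}$. Then $\hat\cL G\theta=\theta$ near $K$. By \eqref{crude}, the solution extends to $K_r$, and $\|G\|\lesssim|h|^{-2}e^{\Lambda\omega(r)/|h|}$. This is at most $e^{\eta/|h|}$ for small $\eps$.

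The paths do not depend on the parameters, so each operation above is holomorphic in them.
\end{proof}

\section{Exact global conjugation}

\subsection{Block-diagonalization}\label{s:block}

\begin{proof}[Proof of Theorem \ref{t:block}, \textup{(i)$\Rightarrow$(ii)$\Rightarrow$(iii)}]
Shrink $U$ so that the two spectra are uniformly separated on it. An invertible matrix \eqref{Tform} block-diagonalizes $A=(A_{ij})$ if and only if
\begin{equation}\label{ric}
\begin{aligned}
h\alpha'&=A_{11}\alpha-\alpha A_{22}+A_{12}-\alpha A_{21}\alpha,\\
h\beta'&=A_{22}\beta-\beta A_{11}+A_{21}-\beta A_{12}\beta .
\end{aligned}
\end{equation}
By symmetry it suffices to solve the first equation.

For $A$ near $A_0$, its right side has a small nondegenerate root, by the implicit function theorem. Lemma \ref{l:gevrey} and \eqref{sharp} give a function $\alpha^\#=O(\eps)$ on a fixed neighborhood $U_1$ of $K$. It solves the equation up to an error $O(e^{-c_0/|h|})$, where $c_0>0$ is fixed. Writing $\alpha=\alpha^\#+Y$, we must solve
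\[
\cL Y=f-YA_{21}Y,\qquad \|f\|_{U_1}\lesssim e^{-c_0/|h|},
\]
with $B=A_{11}-\alpha^\#A_{21}$ and $\tB=A_{22}+A_{21}\alpha^\#$.

Here $\cM$ is invertible. So (F) holds on $U_1$ with $\cQ=0$, $J=-\cM^{-1}$ and $P\theta=(\cM^{-1}\theta)'$. Apply Proposition \ref{p:inverse} with $\eta=c_0/4$. For small $\eps$, the map $Y\mapsto G(f-YA_{21}Y)$ is a contraction of the ball $\|Y\|_r\le e^{-2\eta/|h|}$. Its fixed point is holomorphic in $(A,h)$ and exponentially small. Hence $\alpha$ has the same asymptotic series as $\alpha^\#$.

For $A=A_0$ the construction gives $\alpha=0$. The Schwarz lemma then yields $\|\alpha\|_r\lesssim\|A-A_0\|_U$. After decreasing $\eps$, the matrix $T$ is invertible. This proves (ii), and (iii) follows by taking $A=A_0+hR$.
\end{proof}

\begin{remark}
The same proof applies to nonlinear systems $hy'=F(x,y,h)$, with $\tB_0=0$ scalar. Suppose that $F$ is holomorphic, that $F(x,y_0(x),0)=0$, and that $B_0=\partial_yF(x,y_0,0)$ is invertible on $K$. If (H1) holds and $K$ is convex, then the formal solution starting with $y_0$ is the asymptotic series of a true solution near all of $K$.
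\end{remark}

\subsection{Uniform simplification}\label{s:simp}

\begin{proof}[Proof of Theorem \ref{t:simp}, direct part]
Take $r_0$ so that the eigenvalues of $A_0$ are distinct on $K_{r_0}\setminus K$. Introduce an auxiliary small parameter $q_0\in\cH(U)$, and put
\[
B=A_0+h(A_1+b),\qquad \tB=A_0+h(A_1+q_0),\qquad \mathcal BY=(A_1+b)Y-Y(A_1+q_0).
\]
The matrix $T=I+hY$ conjugates $B$ to $\tB$ exactly when it is invertible and $\cL Y+q_0=b$.

\emph{Step 1: the leading operator.} Away from the zeros of the discriminant, the centralizer of $A_0$ is spanned by $I,A_0,\dots,A_0^{N-1}$. Since $x$ is one-dimensional, this span extends across the zeros to a holomorphic subbundle of rank $N$. Near $K_{r_0}$ the subbundle has a holomorphic complement, with a frame $X_1,\dots,X_{N^2-N}$. We seek
\[
Y=h^{-1}Y_0+Y_1,\qquad Y_0=\sum_iz_iA_0^i,\qquad Y_1=\sum_jy_jX_j .
\]
Then
\begin{equation}\label{lead}
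\cL Y=\cD(z,y)+h(Y_1'-\mathcal BY_1),\qquad \cD(z,y)=Y_0'-\mathcal BY_0-[A_0,Y_1].
\end{equation}
We have $\cD(z,y)=\cG(z',y)+Hz$, where $H$ is a holomorphic matrix and
\[
\cG(\zeta,y)=\sum_i\zeta_iA_0^i-\sum_jy_j[A_0,X_j].
\]
On matrices modulo the centralizer, $[A_0,\cdot]$ has eigenvalues $\lambda_i-\lambda_j$, $i\neq j$. Hence
\begin{equation}\label{detG}
\det\cG=\pm\det(I,A_0,\dots,A_0^{N-1},X_1,\dots,X_{N^2-N})\prod_{i\ne j}(\lambda_i-\lambda_j).
\end{equation}
In particular, $\cG$ is invertible on $K_{r_0}\setminus K$. Let $d'$ be the number of zeros of $\det\cG$ in $K$.

\emph{Step 2: the space $\cQ$.} Take first $b=q_0=0$. Regard $\cD$ as a map from $\{(z,y):z,z',y\in\cH_r\}$ to $\cH_r$. The map $(z,y)\mapsto(z',y)$ is onto, with kernel of dimension $N$. Multiplication by $\cG$ is injective, with cokernel of dimension $d'$. The term $Hz$ is compact. So $\cD$ is Fredholm of index $N-d'$, as in Malgrange's index theorem \cite{Ma}.

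On $K_{r_0}\setminus K$, the equation $\cD(z,y)=\theta$ reads
\begin{equation}\label{collar}
(z',y)=\cG^{-1}(\theta-Hz).
\end{equation}
This is a nonsingular ODE for $z$, together with a formula for $y$. A solution on $K_r$ therefore extends to any larger $K_{r'}\subset K_{r_0}$ on which $\theta$ is given. So the kernel of $\cD$ does not depend on $r$, and neither does the codimension of its range.

Choose a complement $\cQ$ to the range for $r=r_0$, consisting of polynomials. By the extension property, $\cQ$ meets the range trivially for each $r\in(1,r_0]$. It is therefore a complement for each such $r$. Choose also $\dim\ker\cD$ evaluations of components of $(z,y)$ at points of $K$ that form coordinates on $\ker\cD$, and denote them by $\ell(z,y)$. Then
\begin{equation}\label{iso}
(z,y,q)\mapsto\big(\cD(z,y)+q,\ \ell(z,y)\big)
\end{equation}
is an isomorphism for each $r$. Since $r_0$ may be decreased, $\cQ$ does not depend on $U$.

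\emph{Step 3: condition \textup{(F)}.} Fix $r_*$. At $r=r_*$, the map \eqref{iso} stays invertible for small $b,q_0$. It also stays invertible under small changes of $A_0,A_1$ in $\cH(U)$, with the $X_j$ kept fixed, and we include these changes among the parameters.

Given $\theta\in\cH_r$, solve $\cD(z,y)+q=\theta$, $\ell(z,y)=0$ on $K_{r_*}$. Extend the solution to $K_r$ by \eqref{collar}. It is bounded by a multiple of $\|\theta\|_r$, uniformly for $r_*\le r\le r_0$. By \eqref{lead} and Cauchy's estimate, (F) holds with
\[
J\theta=(h^{-1}Y_0+Y_1,\,q),\qquad P\theta=\mathcal BY_1-Y_1'.
\]
The maps $\theta\mapsto(Y_0,Y_1,q)$ and $P$ are independent of $h$.

\emph{Step 4: conclusion.} Apply Lemma \ref{l:gain} to $b\in\cH_{r_0}$, with a fixed smaller radius. The error is $O(e^{-c_0/|h|}\|b\|_U)$ for some $c_0>0$. Remove it by Proposition \ref{p:inverse}, with $\eta=c_0/2$. This gives an exact solution of
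\[
\cL Y+q=b,\qquad \|hY\|_r+|q|\lesssim\|b\|_U .
\]
Both $hY$ and $q$ are holomorphic in the parameters. They differ by exponentially small terms from the corresponding parts of $Jb^\#$, so they have uniform asymptotic power series.

Restrict $q_0$ to a small fixed ball in $\cQ$. For $\|b\|_U$ small, Cauchy's estimate shows that $q_0\mapsto q$ is a contraction of the ball of half the radius. Its fixed point is holomorphic in the remaining parameters, and inherits an asymptotic series. At this point $\cL Y+q_0=b$, so $T=I+hY$ is the required conjugator.

\emph{Step 5: the dimension.} If $A_0(x)$ is cyclic on $K$, the powers $A_0^i$ are independent everywhere. Then $d'=d$ by \eqref{detG}, and $\dim\cQ=d-N+\dim\ker\cD$.

Let $(z,y)\in\ker\cD$ and put $f(x,\lambda)=\sum z_i(x)\lambda^i$. In an eigenbasis of $A_0$, the diagonal entries of $Y_0'-[A_1,Y_0]-[A_0,Y_1]$ are $\frac d{dx}f(x,\lambda_j(x))$. So $f$ is constant on each of the $k$ components, and $Y_0$ is a linear combination of their Riesz projectors.

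Conversely, let $Y_0$ be one of these projectors. It is a holomorphic combination of the $A_0^i$. The matrix $Y_0'-[A_1,Y_0]$ is off-diagonal with respect to spectrally separated blocks, so it equals $[A_0,Y_1]$ for exactly one holomorphic $Y_1=\sum y_jX_j$. Thus $\dim\ker\cD=k$, which proves \eqref{dim}.
\end{proof}

\section{Counterexamples on nonconvex regions}\label{s:necessity}

We keep assumptions (H1) and \eqref{nonvan}.

\begin{proposition}\label{p:obstruction}
Assume \textup{(H2)}, let $K$ be nonconvex, and fix a neighborhood $U$. After exchanging $B_0$ and $\tB_0$ if necessary, there are a point $p\notin K\cup\R$, a constant matrix $v$ and $c>0$ with the following property. Let $B=B_0+O(h)$ and $\tB=\tB_0+O(h)$ in $\cH(U)$. For all small $h>0$, if $Y$ is holomorphic near $K$, $q\in\cH(U)$, and
\begin{equation}\label{bad}
\cL Y+q=\frac v{x-p},
\end{equation}
then $\sup_K|Y|+\|q\|_U\ge e^{c/h}$.
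\end{proposition}

\begin{proof}
\emph{Step 1: a returning curve.} For arbitrarily small $\delta$, some neutral curve violates Definition \ref{d:convex}. By (a) and (b) of Section \ref{s:paths}, it lies in $\Sigma'$. If such curves had infinite length for arbitrarily small $\delta$, a limit of them would contradict (H2). So, for arbitrarily small $\delta$, there is a neutral arc $\gamma$ within distance $\delta$ of $K$ that meets $K$ exactly at its two ends.

Use $\xi=\int\mu\,dx$ as a coordinate, so that $\gamma$ corresponds to a segment $[0,iL]$. The flow of $\mu^{-1}\partial_x$ maps the $\rho$-neighborhood $S$ of this segment holomorphically into a compact set of regular points over $U$. Its projection $x(\xi)$ is injective on each disc of radius $\rho$ centered on the segment, and $|dx/d\xi|$ is bounded above and below. The number $\rho$, these bounds, and the constant $c_1$ of Lemma \ref{l:proj} on this compact set can all be chosen independently of $\delta$.

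Put $\xi_0=i\min(L/2,\rho/4)$ and $w=x(\xi_0)\notin K$. Choose $r>1$ with $w\notin K_r$ and $\Lambda\omega(r)<c_1/4$. Project the part of $\gamma$ outside $K_r$ onto $\partial K_r$ along radial arcs. This gives a piecewise $C^1$ path in $K_r$ with the same ends as $\gamma$. Points move by $o(1)$ as $\delta\to0$, uniformly in $r$. So the path lifts to a path $\Gamma$ from $0$ to $iL$ in the closed $\eta$-neighborhood $S'$ of the segment, where $\eta=o(1)$. Fix $\delta$ so that $\eta<\min(\rho/8,c_1/2)$.

\emph{Step 2: the pole.} Let $n(\xi)$ be the winding number about $\xi$ of the closed curve $\Gamma-[0,iL]$. It vanishes outside $S'$. Since $w\notin K_r$, the path $\Gamma$ avoids $\xi_0$, so $n$ jumps by one across the segment at $\xi_0$.

The finitely many preimages of $w$ in $S'$ continue to holomorphic functions $\xi_j(p)$ of $p$ near $w$. These include all preimages of $p$ in $S'$. We claim that the harmonic functions $\Re\xi_j$ are pairwise distinct.

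If $L<\rho/2$, there is only one preimage. Otherwise, suppose that $\xi_m\equiv\xi_j+it$ with $t>0$. Then $x(\xi+it)=x(\xi)$ on $S\cap(S-it)$. If $t<L$, then $x(it)=x(0)\in K$, which is impossible. If $t\ge L$, then $|\xi_j(w)|\le2\eta$. So $\xi_j(w)$ and $i\rho/4$ are distinct preimages of $w$ in $|\xi|<\rho$, which is also impossible. This proves the claim.

We can therefore choose a nonreal $p\notin K_r$ near $w$ such that the numbers $\Re\xi_j(p)$ are distinct and nonzero, and $n(\xi_j(p))\ne0$ for some $j$. Exchanging $B_0$ and $\tB_0$ replaces $\xi$ by $-\xi$. So we may assume that, among the preimages with $n\ne0$, the one with least real part satisfies $\Re\xi_*<0$.

\emph{Step 3: an oscillatory integral.} Let $\ell_0$ be a left eigenvector of $B_0(p)$ for $\lambda(\xi_*)$, and $e_0$ a right eigenvector of $\tB_0(p)$ for $\tl(\xi_*)$. Choose $v$ with $\ell_0ve_0\ne0$. With the notation of Lemma \ref{l:proj}, solve on $S$
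\[
h\ell'=-\ell(B+E),\qquad he'=(\tB+\tilde E)e,\qquad
\ell(\xi_*)=\exp(-\xi_*/h)\,\ell_0\Pi,\qquad e(\xi_*)=\tilde\Pi e_0 .
\]
Then $\ell=\ell\Pi$ and $e=\tilde\Pi e$ throughout $S$. After we remove the factors $\exp(-h^{-1}\int\lambda\,dx)$ and $\exp(h^{-1}\int\tl\,dx)$, the coefficients of these equations tend to nilpotent matrices. By Lemma \ref{l:frozen}, on any fixed path in $S$,
\begin{equation}\label{adj}
|\ell|\,|e|\le\exp\big((-\Re\xi+o(1))/h\big).
\end{equation}

Put $X=1+\sup_K|Y|+\|q\|_U$ and $\mathcal I=\int_\Gamma\ell\,(\cL Y)\,e\,dx$. We have
\[
\ell\,(\cL Y)\,e=h(\ell Ye)'+\ell(EY-Y\tilde E)e .
\]
The ends of $\Gamma$ lie over $K$ and have $\Re\xi=0$. Along $\Gamma$ we use \eqref{crude}, \eqref{proj} and \eqref{adj}. Since $\eta+\Lambda\omega(r)<c_1$, we obtain $|\mathcal I|\le\exp(o(1)/h)X$.

On the other hand, \eqref{bad} and the residue theorem give
\[
\mathcal I=2\pi i\sum_jn(\xi_j)\,(\ell ve)(\xi_j)+\int_{[0,iL]}\ell\Big(\frac v{x-p}-q\Big)e\,dx .
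\]
By \eqref{adj}, the last integral is at most $\exp(o(1)/h)X$. The term at $\xi_*$ has size comparable to $\exp(-\Re\xi_*/h)$, and the other terms of the sum are exponentially smaller. The conclusion follows for any $c<-\Re\xi_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:block}, \textup{(iii)$\Rightarrow$(i)}]
Suppose that $K$ is not convex. After exchanging the blocks if necessary, let $R$ have the single nonzero block $R_{12}=v/(x-p)$. The first equation of \eqref{ric} is then \eqref{bad}, with $Y=\alpha/h$ and $q=0$. So $\sup_K|\alpha|\ge he^{c/h}$ for all small $h>0$, and (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simp}, converse]
Suppose that $K$ is not convex, and take $p,v$ from Proposition \ref{p:obstruction}. Apply ($*$) on a neighborhood whose closure omits $p$, with $b=tv/(x-p)$. Differentiating the conjugation equation at $t=0$ gives
\[
\cL(h^{-1}\partial_tT)+\partial_tq=\frac v{x-p},\qquad B=\tB=A_0+hA_1 .
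\]
By ($*$), $\partial_tT$ is bounded on $K$ and $\partial_tq$ is bounded in $\cQ$. This contradicts Proposition \ref{p:obstruction}.
\end{proof}

\section{Discs and intervals}\label{s:geom}

\begin{lemma}\label{l:criteria}
\textup{(a)} Suppose that there are no turning points over $|x|=\rho$. Suppose also that on this circle each branch $\mu\not\equiv0$ is nonzero and satisfies
\begin{equation}\label{study}
\Re\big(1+x\mu'/\mu\big)>0 .
\end{equation}
Then the disc $|x|\le\rho$ is convex.

\textup{(b)} Assume \textup{(H1), (H2)} and \eqref{nonvan}. A real interval is nonconvex exactly when a branch of $\Re\mu$ changes sign on it. A closed domain bounded by an analytic Jordan curve is nonconvex exactly when a neutral curve is tangent to $\partial K$ at some point and lies in $K$ near that point.
\end{lemma}

\begin{proof}
(a) Along a neutral curve $\dot x=\pm i/\mu$, the function $g=\log|x|$ satisfies
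\[
\dot g=\pm\Re\frac i{x\mu},\qquad \ddot g=\Re\frac{1+x\mu'/\mu}{(x\mu)^2}.
\]
If $\dot g=0$, then $x\mu$ is real and $\ddot g>0$. By compactness there is $c>0$ such that, near the circle, $|\dot g|\le c$ implies $\ddot g\ge c$. Followed in a direction with $\dot g\ge0$, the curve therefore moves outward until it leaves a fixed collar.

(b) By Step 1 of the proof of Proposition \ref{p:obstruction}, $K$ is nonconvex exactly when there are returning arcs arbitrarily close to $K$. Take a sequence of such arcs with $\delta\to0$.

Suppose that their lengths do not tend to zero. Then a limit gives a neutral arc in $\partial K$. By analyticity and (H1), it continues along all of $\partial K$. For a Jordan curve this contradicts (H2). For an interval, the nearby neutral curves of this branch run parallel to it or along its extension, and so are not returning arcs.

Hence a subsequence shrinks to a regular point over some $x_0\in\partial K$. The function $\Re\int\mu\,dx$ is analytic and nonconstant along $\partial K$ near $x_0$. It takes equal values at the two ends of each arc, so it has a strict local extremum at $x_0$.

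Conversely, at such an extremum, nearby boundary points are joined in pairs by short neutral arcs. They lie on the side of $\partial K$ opposite to the neutral curve through $x_0$. For an interval they always lie outside $K$. For a Jordan domain they do so exactly when the curve through $x_0$ lies locally in $K$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:small} and \ref{c:large}]
Take $x_0=0$. At $0$, or at $\infty$ in the polynomial case, each branch $\mu\not\equiv0$ has a Puiseux expansion with leading term $cx^\nu$. Thus $x\mu'/\mu\to\nu$. At $0$ we have $\nu\ge0$, and at $\infty$ the hypothesis gives $\nu>-1$. So \eqref{study} holds on all small, respectively large, circles. This proves Corollary \ref{c:large}.

For Corollary \ref{c:small}, approximate $A_1$ by a polynomial $\tilde A_1$ on a slightly larger disc. Apply Theorem \ref{t:simp} at the nearby pair $(A_0,\tilde A_1)$, with $b=h^{-1}(A-A_0)-\tilde A_1$, and set $P=\tilde A_1+q$.
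\end{proof}

\begin{proof}[Proof of Corollary \ref{c:real}]
The first assertion is Lemma \ref{l:criteria}(b). For the second, the intervals $I_n=[x_0-1/n,x_0+1/n]$ are nonconvex for large $n$. Proposition \ref{p:obstruction} gives $v_n$ and nonreal $p_n$. We pass to a subsequence on which the order of the two blocks is the same.

Let $\mathcal X$ be the Banach space of smooth matrix functions on $K$ with norm $\sup_j\sup_K|\theta^{(j)}|/m_j$. It contains each $v_n/(x-p_n)$. Let $\mathcal X_n$ consist of those $\theta\in\mathcal X$ for which, for every $0<h\le1/n$, the equation $h\alpha'=B_0\alpha-\alpha\tB_0+h\theta$ has a solution with $|\alpha|\le n$ on $I_n$.

The set $\mathcal X_n$ is closed, convex and symmetric. It contains no nonzero multiple of $v_n/(x-p_n)$, so it has empty interior. By Baire's theorem, some $\theta\in\mathcal X$ lies in none of these sets. Take for $R$ the matrix with the single nonzero block $R_{12}=\theta$.
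\end{proof}

\appendix

\section{A frozen-coefficient estimate}

\begin{lemma}\label{l:frozen}
Let $M(t)$, $0\le t\le L$, be a piecewise continuous $n\times n$ matrix with $\Re\sigma(M(t))\le0$. For every $\kappa>0$ there is $\eps>0$ such that, if $0<\hbar<\eps$ and $\sup|\tilde M-M|<\eps$, the solutions of $\hbar\dot V=\tilde MV$ satisfy $|V(t)|\lesssim e^{\kappa/\hbar}|V(0)|$.
\end{lemma}

\begin{proof}
It suffices to treat continuous $M$. Unitary triangularization gives $|e^{sM(t)}|\lesssim(1+s)^{n-1}$ for $s\ge0$, uniformly in $t$. Fix $s$ so that $|e^{sM(t)}|\le\frac12e^{\kappa s/L}$ for all $t$. For small $\eps$, the propagator over $[t,t+s\hbar]$ differs from $e^{sM(t)}$ by at most $\frac12$, by uniform continuity and Gronwall's inequality. Its norm is thus at most $e^{\kappa s/L}$. There are at most $L/(s\hbar)$ such steps, and the remaining partial step has bounded propagator.
\end{proof}

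For complex $h$ we apply this with $\hbar=|h|$, absorbing $e^{-i\arg h}$ into $\tilde M$.

\end{document}
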